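\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\X{\mathcal{X}}
\def\tr{\operatorname{tr}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{Persistence and large single-phase domains for the mean curvature flow of a random set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We divide $\R^d$, $d\ge2$, into two phases according to a stationary, symmetric and positively associated law, and let the interface move by mean curvature. We show that a point keeps its phase up to time $t$ with probability at least $ct^{-\vartheta}$. We also show that, at every time $t\ge 2$, the ball of radius $\sqrt t$ lies in a single phase with probability at least $c(\log t)^{-\beta}$. The exponents depend only on $d$, and no mixing is assumed. This gives, in every dimension, the lower half of two predictions on phase ordering: the power law for persistence and, up to the logarithm in the probability, the diffusive size of the domains. For periodic Gaussian fields the estimates hold for the open phases, and bound the integrated correlation function from below by $ct^{d/2}(\log t)^{-\beta}$.
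\end{abstract}

\section{The random flow and its basic properties}

Let $d\ge2$. We write $B(x,r)$ for the closed ball, and $G$ for the group of signed permutations of the coordinates, of order $m=2^dd!$. If $P$ is a linear hyperplane, $\Pi_P$ is the orthogonal projection on $P$, and $\tr_PX=\tr(\Pi_PX)$. The level set equation of the mean curvature flow is
\begin{equation}\label{lsf}
\partial_tu=\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2},\qquad u(\cdot,0)=f .
\end{equation}
The two phases at time $t$ are the closed sets $\{u(\cdot,t)\ge0\}$ and $\{u(\cdot,t)\le0\}$.

We use the following classical facts (\cite{ES}, \cite{CGG}, \cite{GGIS}; see also \cite{Giga}).

\begin{proposition}\label{facts}
For every bounded uniformly continuous $f$, equation (\ref{lsf}) has a unique bounded continuous viscosity solution $u=u^f$ on $\R^d\times[0,\infty)$. Moreover:
\begin{enumerate}[i)]
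\item The map $f\mapsto u^f$ is nondecreasing. It commutes with the isometries of $\R^d$, with $f\mapsto-f$, and with $f\mapsto\omega\circ f$ for $\omega$ continuous and nondecreasing.
\item For $a\in\R$, the indicator functions of $\{u\ge a\}$ and of $\{u\le a\}$ are viscosity subsolutions.
\item If $u(\cdot,s)\ge a$ on $B(x,R)$ and $0\le2(d-1)(t-s)\le R^2$, then $u(\cdot,t)\ge a$ on $B\big(x,\sqrt{R^2-2(d-1)(t-s)}\big)$.
\end{enumerate}
\end{proposition}

Let $\X$ be the set of $1$-Lipschitz functions from $\R^d$ to $[-1,1]$, with the pointwise order and the topology of locally uniform convergence. It is compact and metrizable. By i) and iii) the functions $u^f$, $f\in\X$, are equicontinuous. So, by stability and uniqueness of viscosity solutions, $f\mapsto u^f$ is continuous on $\X$ for locally uniform convergence.

\begin{definition}
A probability $\P$ on $\X$ is \emph{admissible} if:
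\begin{enumerate}[i)]
\item it is invariant under the translations of $\Z^d$, under $G$, and under $f\mapsto-f$;
\item it is positively associated: $\P(A\cap A')\ge\P(A)\P(A')$ for all increasing Borel sets $A,A'$ (hence also for decreasing ones);
\item $p:=\P(f\ge0\text{ on }[0,1]^d)>0$.
\end{enumerate}
\end{definition}

A continuous function $\phi$ defines an element of $\X$ with the same sign,
\begin{equation}\label{sd}
f(x)=1\wedge\operatorname{dist}(x,\{\phi\le0\})-1\wedge\operatorname{dist}(x,\{\phi\ge0\}).
\end{equation}

\begin{lemma}\label{examples}
The law of (\ref{sd}) is admissible in the following two cases.
\begin{enumerate}[i)]
\item $\phi$ is the multilinear interpolation of independent fair signs on $\Z^d$.
\item $\phi$ is a continuous, centred, stationary Gaussian field whose covariance is nonnegative, $G$-invariant and not identically zero.
\end{enumerate}
\end{lemma}

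\begin{proof}
The map $\phi\mapsto f$ is Borel, odd and nondecreasing, and it commutes with isometries. The finite-dimensional marginals of $\phi$ are positively associated, by \cite{Harris} in the first case and by \cite{Pitt} in the second. An increasing Borel subset of $C(\R^d)$ is approximated from inside, in probability, by sets $\{\phi:\exists\psi\in\mathcal C,\ \phi\ge\psi\}$ with $\mathcal C$ compact. If $(x_i)$ is dense in $\R^d$, such a set is the decreasing intersection over $n$ of the increasing cylinder events $\{\phi:\exists\psi\in\mathcal C,\ \phi(x_i)\ge\psi(x_i)\text{ for }i\le n\}$. So $\phi$ is positively associated, and so is $f$.

In the first case $p=2^{-2^d}$. In the second case $\phi$ is positive on a small ball with positive probability, and we cover the cube by finitely many such balls.
\end{proof}

\begin{remark}
This is the sharp interface model for the ordering of two equivalent phases after a quench. Hairer, L\^e and Rosati \cite{HLR} derive it from the Allen--Cahn equation with white noise initial data; their $\phi$ is the Bargmann--Fock field, which has a Gaussian covariance function.

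There are two classical predictions for large times. The first is that the single-phase domains have size $\sqrt t$ (\cite{AC}, \cite{Bray}). The second is that the probability for a point never to have changed phase decays like a power of $t$ (\cite{DBG}, \cite{BMS}). In the plane the domain areas are studied in \cite{ABCS}, starting from the fact that a closed curve loses area at a constant rate. For $d\ge3$ this tool is missing, the topology changes, and there are many stationary interfaces. The method of Kohn and Otto \cite{KO} bounds coarsening from above. A bound from below must use the randomness, since parallel stripes never move. For persistence, the power law is proved in \cite{DM} with the linear heat equation in place of (\ref{lsf}).

Theorems \ref{size} and \ref{pers} give lower bounds for both predictions. Randomly shifted and oriented stripes show that they fail without positive association.
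\end{remark}

\section{Coupling, and flows which cross each other}

This section is deterministic. We consider several flows which pass near the origin, each one staying for a long time on one side of a fixed hyperplane. We show that a flow which avoids all of them is expelled from a neighbourhood of the origin. The flows may be singular, and they need not separate space.

\begin{definition}
A \emph{flow} on $[0,T']$ is a closed set $K\subset\R^d\times[0,T']$ whose indicator function is a viscosity subsolution of (\ref{lsf}) for $0<t<T'$. We write $K_t=\{x:(x,t)\in K\}$.
\end{definition}

These are Ilmanen's set-theoretic subsolutions (\cite{Ilm}, \cite{HW}). The notion is invariant under isometries and parabolic scaling. With the notation of \cite{CIL} for closed parabolic superjets, the definition gives, for $0<t<T'$,
\begin{equation}\label{jet}
(b,q,X)\in\overline{\mathcal P}^{2,+}\1_K(x,t)\ \Longrightarrow\ b\le\tr_PX\ \text{ for some hyperplane }P\perp q .
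\end{equation}

Fix $\kappa=10^{-2}$ and $\gamma=10^{-4}$. For a point $x$, for atoms $y=(y_1,\dots,y_n)$ in $\R^d$, and for weights $\theta_j\ge0$ with $\sum\theta_j=1$, put
\[
z_j=x-y_j,\qquad\bar z=\sum_j\theta_jz_j,\qquad Q(x,y,\theta)=\sum_j\theta_j|z_j|^2+\kappa|\bar z|^2 .
\]

\begin{remark}
Property (\ref{jet}) expresses that, backwards in time, a flow carries martingales which diffuse along hyperplanes (Soner and Touzi \cite{ST}). The next lemma is the infinitesimal form of a coupling of such martingales. The idea of coupling them to control their Euclidean distance is due to Neel \cite{Neel}, for minimal surfaces in $\R^3$. His comparison with a two-dimensional Bessel process controls the logarithm of the distance. We need a positive power, and this is the reason for using several atoms. The minimum of $Q$ over the atoms in a given set is a regularization of the squared distance to that set, of the kind introduced by Lasry and Lions \cite{LL}.
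\end{remark}

\begin{lemma}\label{coupling}
Let $(x,y,\theta)$ be such that $Q>0$, all $\theta_j>0$, and $\theta$ is a critical point of $Q(x,y,\cdot)$ on $\{\sum\theta_j=1\}$. Suppose that the indices are grouped in pairs, the two members of a pair having the same atom and the same weight. Then $|z_j|\le2\sqrt Q$ and $\nabla_{y_j}Q\ne0$ for all $j$.

Let $P_j=(\nabla_{y_j}Q)^\perp$. Let $v^1,\dots,v^{d-1}$ be an orthonormal basis of any hyperplane $P$, and let $v^d=0$. Then there are variations $\xi^k=(v^k,(w^k_j)_j,(\eta^k_j)_j)$ of $(x,y,\theta)$, $1\le k\le d$, bounded independently of $P$ and of its basis, such that
\[
\sum_j\eta^k_j=0,\qquad\sum_kw^k_j\otimes w^k_j=\Pi_{P_j},\qquad\sum_k\nabla^2(Q^\gamma)(\xi^k,\xi^k)\le0 .
\]
\end{lemma}

\begin{proof}
Criticality means that $|z_j|^2+2\kappa\ps{\bar z}{z_j}$ does not depend on $j$. Hence neither does $\rho=|z_j+\kappa\bar z|$. Averaging over $j$ gives $\rho^2=Q+\kappa(1+\kappa)|\bar z|^2>0$. Since $Q\ge(1+\kappa)|\bar z|^2$, we get $|z_j|\le\rho+\kappa|\bar z|\le2\sqrt Q$. Introduce the unit vectors $n_j$ and their mean,
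\[
n_j=\frac{z_j+\kappa\bar z}{\rho},\qquad\bar n=\sum_j\theta_jn_j=\frac{(1+\kappa)\bar z}{\rho}.
\]
Then $\nabla_{y_j}Q=-2\theta_j\rho\,n_j\neq0$, so $P_j=n_j^\perp$. Also $Q=\rho^2\big(1-\frac{\kappa}{1+\kappa}|\bar n|^2\big)$, hence
\begin{equation}\label{ratio}
\rho^2/Q\ge1+0.99\,\kappa|\bar n|^2 .
\end{equation}
Let $\Gamma=\sum_j\theta_j(n_j-\bar n)\otimes(n_j-\bar n)$. This matrix is nonnegative with trace at most $1$, so $\Gamma^2\le\Gamma$. Put
\[
S_j=|\Pi_Pn_j|^2,\qquad\sigma=|\Pi_P\bar n|^2,\qquad\tau=\tr_P\Gamma=\sum_j\theta_j|\Pi_P(n_j-\bar n)|^2 .
\]
We have $\sum_j\theta_jS_j=\sigma+\tau$ and $\sum_k|\Gamma v^k|^2\le\tau$.

Consider a variation $\xi=(v,(w_j),(\eta_j))$ with $w_j\in P_j$ and
\[
\eta_j=-\lambda\theta_j\ps{n_j-\bar n}{v}/\rho ,
\]
where $\lambda>0$ will be chosen below. Then $\sum\eta_j=0$ and $\sum\eta_jz_j=\rho\sum\eta_jn_j=-\lambda\Gamma v$. Write $h_j=v-w_j$ and $\bar h=\sum\theta_jh_j$. We expand $Q$, using criticality and $\ps{n_j}{h_j}=\ps{n_j}{v}$:
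\[
Q\big((x,y,\theta)+s\xi\big)=Q+2s\rho\ps{\bar n}{v}+s^2J(\xi)+O(s^3),
\]
\[
J(\xi)=\sum_j\theta_j|h_j|^2-2\lambda\ps{\Gamma v}{v}+\kappa|\bar h-\lambda\Gamma v|^2 .
\]
The coefficient of $s^2$ in the expansion of $Q^\gamma$ is therefore
\[
\gamma Q^{\gamma-1}\Big(J(\xi)-2(1-\gamma)\frac{\rho^2}{Q}\ps{\bar n}{v}^2\Big).
\]
So we have to choose $\lambda$ and the $w^k_j$ in such a way that
\begin{equation}\label{goal}
\sum_kJ(\xi^k)\le2(1-\gamma)\frac{\rho^2}{Q}\,\sigma .
\end{equation}

\emph{First case: $|\bar n|\ge1/2$.} Take $\lambda=2$. For $k<d$ take $w^k_j=\Pi_{P_j}v^k$. Take $w^d_j=\pm\Pi_{P_j}\nu$, where $\nu$ is a unit normal to $P$, with opposite signs for the two members of each pair. Then $\sum_kw^k_j\otimes w^k_j=\Pi_{P_j}$.

For $k<d$ we have $h^k_j=\ps{n_j}{v^k}n_j$, so that $\bar h^k-2\Gamma v^k=\ps{\bar n}{v^k}\bar n-\Gamma v^k$. For $k=d$ we have $|h^d_j|^2=S_j$ and $\bar h^d=0$. With $|a-b|^2\le\frac32|a|^2+3|b|^2$ we obtain
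\[
\sum_kJ(\xi^k)\le2(\sigma+\tau)-4\tau+\kappa\big(\tfrac32|\bar n|^2\sigma+3\tau\big)\le\big(2+\tfrac32\kappa|\bar n|^2\big)\sigma .
\]
By (\ref{ratio}) the right side of (\ref{goal}) is at least $(2+1.98\,\kappa|\bar n|^2-3\gamma)\sigma$. Since $0.48\,\kappa|\bar n|^2\ge0.0012>3\gamma$, (\ref{goal}) holds.

\emph{Second case: $|\bar n|<1/2$.} Take $\lambda=25$. Let $w^k_j$ be the image of $v^k$ under a rotation of least angle which sends $P$ to $P_j$ and fixes $P\cap P_j$; in particular $w_j^d=0$. Again $\sum_kw^k_j\otimes w^k_j=\Pi_{P_j}$. The cosine of the angle is $\sqrt{1-S_j}$, so
\[
\sum_k|h^k_j|^2=2\big(1-\sqrt{1-S_j}\big)\le S_j+S_j^2 .
\]
If $S_j>1/2$, then $|\Pi_P(n_j-\bar n)|\ge\sqrt{S_j}-|\bar n|>1/5$. So for every $j$ we have $S_j^2\le\frac12S_j+25|\Pi_P(n_j-\bar n)|^2$, and
\[
H:=\sum_{k,j}\theta_j|h^k_j|^2\le1.5\,\sigma+26.5\,\tau .
\]
As $\sum_k|\bar h^k|^2\le H$, we get
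\[
\sum_kJ(\xi^k)\le(1+2\kappa)H-50\tau+1250\kappa\tau\le1.53\,\sigma+(27.03-50+12.5)\tau\le1.53\,\sigma .
\]
Since $\rho^2\ge Q$, (\ref{goal}) holds again.
\end{proof}

We now fix some constants which depend only on $d$:
\[
A=5m,\quad\ell=A^{1/(2\gamma)},\quad L=\sqrt d\,(\ell+1),\quad\mu=\frac{d-1}{L^2},\quad T=\frac{\log4}{\mu},\quad\delta=\frac1{100d}.
\]

\begin{proposition}\label{crossing}
Let $e$ be a unit vector. Let $M$ and $K^g$, $g\in G$, be flows on $[0,T+\delta]$ such that, for every $g$:
\begin{enumerate}[i)]
\item $M\cap K^g=\emptyset$;
\item $\ps{y}{ge}\le1$ for all $t\in[0,T+\delta]$ and all $y\in K^g_t\cap B(0,4L)$;
\item $K^g_T\cap B(0,1)\ne\emptyset$.
\end{enumerate}
Then $M_T\cap B(0,1)=\emptyset$.
\end{proposition}

\begin{proof}
Let $\psi(x,t)=1-\exp(-\mu t)(2-|x|^2/L^2)$. For $|x|\le L$ we have $\psi\le1$, $\psi(x,0)\le0$, $\psi(x,T)\ge1/2$, and
\begin{equation}\label{barrier}
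\partial_t\psi\le2\mu\exp(-\mu t)=\tr_P\nabla^2\psi\quad\text{for every hyperplane }P .
\end{equation}
Suppose that $M_T$ meets $B(0,1)$. We minimize
\[
\Phi=\sum_{g\in G}Q(x,y^g,\theta^g)^\gamma-A\psi(x,t)+\frac{\delta}{T+\delta-t}
\]
over $t\in[0,T+\delta)$, over $x\in M_t\cap B(0,L)$, and over all systems $(y^g,\theta^g)$ of at most $2(d+2)$ weighted atoms in $K^g_t\cap B(0,4L)$. If we take $t=T$, with $x$ and all atoms in $B(0,1)$, each $Q^\gamma$ is at most $2$, so $\Phi\le2m-\frac52m+1<0$. The flows are closed, so the minimum is attained, and it is negative.

At a minimum point $\psi>0$, hence $t>0$. For every $g$ we have $Q^\gamma<A$, that is $Q<\ell^2$, and $Q>0$ by i). The average of $\ps{x}{ge}^2$ over $G$ is $|x|^2/d$, and $-\mathrm{Id}\in G$. So $\ps{x}{ge}\ge|x|/\sqrt d$ for some $g$. If $|x|=L$, then by ii) all the atoms of $y^g$ are at distance at least $\ell$ from $x$, which contradicts $Q<\ell^2$. Thus $|x|<L$.

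The function $Q$ depends on $(y,\theta)$ only through $\sum_j\theta_j(y_j,|y_j|^2)\in\R^{d+1}$. By Carath\'eodory's theorem we may assume that each system has at most $d+2$ atoms, all of positive weight. We then split each atom in two, with half the weight. This is still a minimum point, and each system now satisfies the hypotheses of Lemma \ref{coupling}. In particular $|y^g_j|\le|x|+2\ell<4L$.

So none of the constraints given by the balls is active. As $\Phi$ is continuous, our point is an unconstrained local maximum of
\[
\1_M(x,t)+\sum_{g,j}\1_{K^g}(y^g_j,t)-\Phi ,
\]
and $\Phi$ is smooth near it. We regard $\theta=(\theta^g)_g$ as one more space variable, in an open subset of an affine space, to which we attach the function $0$.

We apply the parabolic theorem on sums (\cite{CIL}, Theorem 8.3). It requires that the time component $b$ of a superjet $(b,q,X)$ be bounded above when $q$ and $X$ are bounded; this follows from (\ref{jet}). For every $\epsilon>0$, it gives one element in the closed superjet of each of our functions,
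\[
(b_0,\nabla_x\Phi,X_0),\qquad(b^g_j,\nabla_{y^g_j}\Phi,X^g_j),\qquad(b_*,\nabla_\theta\Phi,X_*),
\]
such that
\[
b_0+\sum_{g,j}b^g_j+b_*=\partial_t\Phi,\qquad\mathbf X:=\operatorname{diag}\big(X_0,(X^g_j),X_*\big)\le\nabla^2\Phi+\epsilon(\nabla^2\Phi)^2 .
\]
Here $\nabla^2\Phi$ is the Hessian in all the variables except $t$. For the function $0$ we have $b_*=0$ and $X_*\ge0$. By (\ref{jet}), $b_0\le\tr_PX_0$ for some hyperplane $P$. As $\nabla_{y^g_j}\Phi\ne0$, we also have $b^g_j\le\tr_{P^g_j}X^g_j$, where $P^g_j$ is the hyperplane of Lemma \ref{coupling}.

Apply that lemma to each system, with the same basis of $P$. This gives variations $\Xi^1,\dots,\Xi^d$ of all the space variables, bounded independently of $\epsilon$, for which
\[
\partial_t\Phi\le\sum_k\mathbf X(\Xi^k,\Xi^k)\le\sum_k\nabla^2\Phi(\Xi^k,\Xi^k)+O(\epsilon)\le-A\tr_P\nabla^2\psi+O(\epsilon).
\]
But $\partial_t\Phi=-A\partial_t\psi+\delta(T+\delta-t)^{-2}$. For small $\epsilon$ this contradicts (\ref{barrier}).
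\end{proof}

\section{Growth of a droplet}

From now on $\P$ is admissible and $u=u^f$. We try to double the radius of a ball on which $u\ge0$. If this fails, the ball has run into a slow and nearly flat front of the other phase, which we call an obstacle. By Proposition \ref{crossing}, $m$ symmetric copies of an obstacle create a single-phase ball. So, at a scale where single-phase balls are rare, obstacles are rare too, and the balls which are present grow.

\begin{remark}
Combining symmetric copies of an event by positive association is classical in percolation \cite{Harris}. It was used for coarsening by Camia, De Santis and Newman \cite{CDN}, in the planar Ising model. The growth of a droplet through successive scales is familiar from bootstrap percolation \cite{AL}.
\end{remark}

\begin{definition}\label{defobs}
Let $z\in\Z^d$, $s\ge0$, $h>0$, and let $e$ be a unit vector. The \emph{obstacle} $O(z,s,e,h)$ is the set of $f\in\X$ for which there exist $f'\in\X$ with $f'\ge f$, and an integer $n\ge1$, such that $K=\{u^{f'}\le-1/n\}$ satisfies:
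\begin{enumerate}[i)]
\item $\ps{y-z}{e}<h$ for all $t\in[s,s+(T+\delta)h^2]$ and all $y\in K_t\cap B(z,4Lh)$;
\item $K_{s+Th^2}\cap B(z,h)\ne\emptyset$.
\end{enumerate}
\end{definition}

An obstacle is a decreasing event. It is also Borel. Indeed, for fixed $n$, condition i) is open in $f'$ and condition ii) is closed, so they define a $\sigma$-compact subset of $\X$. And the set of functions lying below some element of a compact subset of $\X$ is compact.

\begin{proposition}\label{obs}
We have $\P\big(O(z,s,e,h)\big)^m\le\P\big(u(\cdot,s+Th^2)\ge0\text{ on }B(0,h)\big)$.
\end{proposition}

\begin{proof}
By invariance we may take $z=0$. Write $O=O(0,s,e,h)$ and $O_g=\{f:f\circ g\in O\}$ for $g\in G$. These events are decreasing and have the same probability, so $\P(\bigcap_gO_g)\ge\P(O)^m$.

Let $f\in\bigcap_gO_g$. For each $g$, take the set $K$ associated with $f\circ g$ in Definition \ref{defobs}, and let $K^g$ be its image under $(y,t)\mapsto(gy,t)$. By Proposition \ref{facts}, $K^g$ is a flow on which $u^f<0$. It is thus disjoint from the flow $M=\{u^f\ge0\}$. After the change of variables $(x,t)\mapsto(x/h,(t-s)/h^2)$, Proposition \ref{crossing} applies. It shows that $u^f(\cdot,s+Th^2)<0$ on $B(0,h)$. We conclude by the symmetry $f\mapsto-f$.
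\end{proof}

Let $\Lambda=50L^2+12d(T+1)$. For $k\ge0$ we define
\[
h_k=10d\,2^k,\qquad R_k=\Lambda h_k,\qquad t_0=0,\qquad t_{k+1}=t_k+\frac{R_k^2}{4d},
\]
and the increasing events
\[
E_k=\{u(\cdot,t_k)\ge0\text{ on }B(0,R_k)\},\qquad q_k=\P(E_k).
\]
We have $t_k=(4^k-1)R_0^2/(12d)$. In particular $t_k\ge4^k-1$ and $t_{k+1}\le R_k^2/2$. So Proposition \ref{facts} iii) gives, on $E_k$,
\begin{equation}\label{stay}
u(\cdot,t)\ge0\ \text{ on }\ B(0,R_k/\sqrt2)\supset B(0,\sqrt t)\quad\text{for all }t\in[t_k,t_{k+1}] .
\end{equation}

Fix a finite $\frac1{20L}$-net $\mathcal N$ of the unit sphere. Let $\Omega_k$ be the union of the obstacles $O(z,s,e,h_k)$ with
\[
z\in2^k\Z^d\cap B(0,3R_k),\qquad s\in\delta h_k^2\,\Z\cap[t_k,t_{k+1}-Th_k^2],\qquad e\in\mathcal N .
\]
It is a decreasing event. The number of obstacles in it is at most some $C_0\ge1$ which depends only on $d$.

\begin{lemma}\label{grow}
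For every $k\ge0$, $E_k\setminus\Omega_k\subset E_{k+1}$.
\end{lemma}

\begin{proof}
Write $R=R_k$ and $h=h_k$. Let $f\in E_k\setminus E_{k+1}$; we show that $f\in\Omega_k$, with $f'=f$. There is an $n$ such that $K=\{u\le-1/n\}$ meets $B(0,2R)$ at time $t_{k+1}$. The radius
\[
r(t)=\frac R2+\frac{6d}{R}(t-t_k)
\]
goes from $R/2$ to $2R$ on $[t_k,t_{k+1}]$. Let $t_*$ be the first time of this interval at which $K_t$ meets $B(0,r(t))$, and let $x_*$ be a point of the intersection. By (\ref{stay}), $R/\sqrt2<|x_*|\le r(t_*)$. Hence $t_*-t_k\ge R^2/(30d)\ge(T+1)h^2$.

Let $e_*=-x_*/|x_*|$. Choose $z\in2^k\Z^d$, $e\in\mathcal N$ and $s\in\delta h^2\Z$ with
\[
|z-x_*|\le\frac h{20},\qquad|e-e_*|\le\frac1{20L},\qquad s+(T+\delta)h^2<t_*\le s+(T+2\delta)h^2 .
\]
These parameters appear in the definition of $\Omega_k$.

We check condition i) of Definition \ref{defobs}. Let $t\in[s,s+(T+\delta)h^2]$ and $y\in K_t\cap B(z,4Lh)$. Since $t_k\le t<t_*$,
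\[
|y|>r(t)\ge|x_*|-6d(T+1)h^2/R .
\]
On the other hand $|y-x_*|\le5Lh$ and $2|x_*|\ge R$, so
\[
|y|\le\frac{|y|^2+|x_*|^2}{2|x_*|}\le|x_*|-\ps{y-x_*}{e_*}+25L^2h^2/R .
\]
By the choice of $\Lambda$ these two inequalities give $\ps{y-x_*}{e_*}\le h/2$. Therefore $\ps{y-z}{e}\le\frac h2+\frac h{20}+\frac h5<h$.

We check condition ii). Suppose that $K_{s+Th^2}$ misses $B(x_*,h/5)$. Then $u(\cdot,s+Th^2)\ge a$ on this ball, for some $a>-1/n$. As $2(d-1)\cdot2\delta h^2\le(h/5)^2$, Proposition \ref{facts} iii) gives $u(x_*,t_*)\ge a$, which is false. So $K_{s+Th^2}$ meets $B(x_*,h/5)\subset B(z,h)$.
\end{proof}

\begin{lemma}\label{rare}
There is $\alpha\in(0,1)$, depending only on $d$, such that $\P(\Omega_k)\le C_0\,q_{k+1}^\alpha$ for every $k\ge0$.
\end{lemma}

\begin{proof}
The ball $B(0,3R_k)$ is covered by $C_1$ balls of radius $h_k$ centred in $\Z^d$, where $C_1$ depends only on $d$. Let $O=O(z,s,e,h_k)$ be one of the obstacles in $\Omega_k$, and let $s'=s+Th_k^2\in[t_k,t_{k+1}]$. By Proposition \ref{obs}, invariance and positive association,
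\[
\P\big(u(\cdot,s')\ge0\text{ on }B(0,3R_k)\big)\ge\P(O)^{mC_1}.
\]
By Proposition \ref{facts} iii) the event on the left is contained in $E_{k+1}$. We take $\alpha=1/(mC_1)$ and sum over the obstacles.
\end{proof}

Covering $B(0,R_0)$ by unit cubes gives $q_0\ge p^{C_2}$, with $C_2$ depending only on $d$. For $t\ge2$, let $k(t)$ be the integer such that $t_{k(t)}\le t<t_{k(t)+1}$. Since $t_k\ge4^k-1$, we have $k(t)\le2\log t$.

\begin{theorem}\label{size}
Let $d\ge2$ and let $\P$ be admissible. There are $\beta<\infty$, depending only on $d$, and $c>0$, depending only on $d$ and $p$, such that for every $t\ge2$,
\[
\P\big(u(x,t)\ge0\text{ for all }|x|\le\sqrt t\,\big)\ge c\,(\log t)^{-\beta}.
\]
\end{theorem}

\begin{proof}
The events $E_k$ and $\Omega_k^c$ are increasing. By Lemmas \ref{grow} and \ref{rare},
\[
q_{k+1}\ge\P(E_k\cap\Omega_k^c)\ge q_k\big(1-C_0\,q_{k+1}^\alpha\big).
\]
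In particular $q_{k+1}=0$ would imply $q_k=0$, so all the $q_k$ are positive. Put $a_k=q_k^{-\alpha}$. If $a_{k+1}>C_0$, the inequality above gives
\[
a_k\ge a_{k+1}\big(1-C_0/a_{k+1}\big)^\alpha\ge a_{k+1}-C_0 .
\]
So $a_{k+1}\le a_k+C_0$ in all cases, and
\[
q_k\ge\big(p^{-\alpha C_2}+C_0k\big)^{-1/\alpha}.
\]
By (\ref{stay}) the event of the theorem contains $E_{k(t)}$. The result follows with $\beta=1/\alpha$.
\end{proof}

Multiplying this estimate over the scales would bound the persistence probability only by $t^{-C\log\log t}$. To get a power of $t$, we choose at each scale between growing the old droplet and asking for a new one.

\begin{theorem}\label{pers}
Let $d\ge2$ and let $\P$ be admissible. There are $\vartheta<\infty$, depending only on $d$, and $c>0$, depending only on $d$ and $p$, such that for every $t\ge2$,
\[
\P\big(u(x,s)\ge0\text{ for all }(x,s)\text{ with }|x|^2\le s\le t\big)\ge c\,t^{-\vartheta}.
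\]
In particular the origin stays in the same phase during $[0,t]$ with probability at least $ct^{-\vartheta}$.
\end{theorem}

\begin{proof}
Let $H_k=\Omega_k^c$ if $\P(\Omega_k)\le1/2$, and $H_k=E_{k+1}$ otherwise. In the second case Lemma \ref{rare} gives $q_{k+1}\ge c_0:=(2C_0)^{-1/\alpha}$. As $c_0\le1/2$, in both cases $H_k$ is an increasing event with $\P(H_k)\ge c_0$. In both cases $E_k\cap H_k\subset E_{k+1}$, by Lemma \ref{grow}.

So the event $E_0\cap H_0\cap\dots\cap H_{k(t)-1}$ is contained in $E_k$ for every $k\le k(t)$. By (\ref{stay}) it is contained in the event of the theorem. By positive association its probability is at least $p^{C_2}c_0^{2\log t}$.
\end{proof}

The two theorems concern the closed phase $\{u\ge0\}$, which may overlap the other one if the zero level set fattens. In a periodic box with Gaussian data this ambiguity disappears, and we can deduce a bound on the correlation function
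\[
\mathcal G_t(x)=\E\big[\operatorname{sgn}u(0,t)\,\operatorname{sgn}u(x,t)\big].
\]

\begin{corollary}\label{gauss}
Let $\phi$ be a Gaussian field as in Lemma \ref{examples} ii), which is $N\Z^d$-periodic for some $N\ge1$. Then Theorems \ref{size} and \ref{pers} hold with $u>0$ in place of $u\ge0$, with the same constants. Moreover, with $c'>0$ depending only on $d$ and $p$,
\[
\int_{|x|\le2\sqrt t}\mathcal G_t(x)\,dx\ge c'\,t^{d/2}(\log t)^{-\beta}\qquad\text{for all }t\ge2 .
\]
For the periodic Bargmann--Fock field, with covariance $\sum_{j\in\Z^d}\exp(-|x+Nj|^2/2)$, all the constants can be chosen independent of $N$.
\end{corollary}

\begin{proof}
The functions $\phi$ and $f$ are continuous, periodic and have the same sign. So there are increasing homeomorphisms $\omega_1,\omega_2$ of $\R$, fixing $0$, with $\omega_1\circ\phi\le f\le\omega_2\circ\phi$. By Proposition \ref{facts} i), $u^f$ and $u^\phi$ have the same sign everywhere.

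Let $Y$ be the mean of $\phi$ over a period. Its variance is the mean of the covariance, which is positive. By stationarity $\E[Y\phi(x)]=\E[Y^2]$ for all $x$, so $Y$ is independent of $\phi-Y$. For a compact set $D\subset\R^d\times[0,\infty)$, the variable
\[
\min_Du^\phi=Y+\min_Du^{\phi-Y}
\]
therefore has no atom. Hence the events $\{u\ge0\text{ on }D\}$ and $\{u>0\text{ on }D\}$ have the same probability.

Let $B=B(0,\sqrt t)$. The variables $\operatorname{sgn}u(x,t)$ are centred and increasing, so $\mathcal G_t\ge0$. By stationarity,
\[
|B|\int_{|x|\le2\sqrt t}\mathcal G_t(x)\,dx\ge\E\Big[\Big(\int_B\operatorname{sgn}u(x,t)\,dx\Big)^2\Big]\ge|B|^2\,\P\big(u(\cdot,t)>0\text{ on }B\big).
\]
This gives the second assertion.

For the Bargmann--Fock field we have to bound $p$ from below, uniformly in $N$. The variance of $\phi(0)$ is at least $1$, and each derivative of the covariance is bounded uniformly in $N\ge1$. By the Sobolev inequality, $\E\sup_{B(0,1)}|\nabla\phi|\le C_3$, with $C_3$ depending only on $d$. So for $r\le1$,
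\[
\P\big(\phi>0\text{ on }B(0,r)\big)\ge\P(\phi(0)>1)-C_3r ,
\]
and this is at least $1/10$ for some $r$ depending only on $d$. We cover $[0,1]^d$ by balls of radius $r$ and use positive association.
\end{proof}

\begin{remark}
We have proved lower bounds only. The matching upper bounds are false for general admissible laws, as $f\equiv\pm1$ shows. They are expected for rapidly decorrelating data, and we do not prove them. We also expect that the logarithm in Theorem \ref{size} can be removed for such data. The exponents $\beta$ and $\vartheta$ given by the proof are very large.
\end{remark}

\end{document}
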